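\documentclass[12pt]{article}
\usepackage{geometry, amsmath, amssymb, amsthm, hyperref}

\title{Class groups of integrally closed polynomial overrings\\ of a Dedekind domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
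\newcommand{\cP}{\mathcal{P}}
\newcommand{\uT}{\underline{T}}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be any Dedekind domain and $K$ its quotient field. We describe all the integrally closed domains $R$ between $D[X]$ and $K[X]$, Noetherian or not, as rings of integer-valued polynomials, and we find exactly which groups occur as their class groups. Both the Picard group and the $t$-class group of $R$ have the form $\big(\bigoplus_P C(T_P,\Gamma)\big)/K^*$. Here $P$ runs over the maximal ideals of $D$, each $T_P$ is a metrizable profinite space whose points $\tau$ carry groups $\Z\subseteq\Gamma_\tau\subseteq\Q$, and $C(T_P,\Gamma)$ consists of the locally constant functions $h$ with $h(\tau)\in\Gamma_\tau$. Conversely, each such group is the class group of a Pr\"ufer domain between $D[X]$ and $K[X]$. We also decide which of these data come from Dedekind domains. Over a ring of integers $D$, their class groups are the countable groups $H$ admitting a homomorphism $\Cl(D)\to H$ whose cokernel is a direct sum of cyclic groups. If $D$ has finite residue fields and $R$ is not integrally closed, our description of $\Pic(R)$ still holds modulo torsion, but may fail for the torsion subgroup.

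\medskip
{\small\noindent Keywords: Dedekind domain, Pr\"ufer domain, Class group, Integer-valued polynomials.

\noindent MSC Primary: 13C20, 13F05, 13F20, 13B25, 20K99.}
\end{abstract}

\section{Introduction}

By a theorem of Claborn \cite{Claborn}, no restriction can be placed on the class group of a general Dedekind domain. Restrictions appear when the domain has to lie between $\Z[X]$ and $\Q[X]$. Eakin and Heinzer \cite{EakHei} realized all finitely generated abelian groups by such domains, and Chang \cite{Chang} realized countable direct sums of these groups by almost Dedekind domains.

Peruginelli \cite{PerDed} then classified the Dedekind domains between $\Z[X]$ and $\Q[X]$ whose residue fields of prime characteristic are finite. He proved that they are rings of integer-valued polynomials on finite sets of $p$-adic numbers, and that their class groups are exactly the countable direct sums of finitely generated abelian groups. He removed the assumption on the residue fields in \cite{PerStacked}. Recently, Chang and Peruginelli \cite{ChangPer} treated all the integrally closed Noetherian domains between $\Z[X]$ and $\Q[X]$, replacing finite sets by finite unions of ultrametric balls. The list of class groups turned out to be the same (see also \cite{AitPer}).

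These classifications assume that the base ring is $\Z$ and that the domain is Noetherian. The second assumption excludes the ring $\Int(\Z)$, whose Picard group was computed in \cite{GHLS}, and most of the Pr\"ufer domains of Loper and Werner \cite{LopWer}. Loper and Tartarone \cite{LopTar} described the integrally closed domains between $\Z[X]$ and $\Q[X]$ by means of MacLane valuations, but as far as we know the possible class groups have not been determined, even for Pr\"ufer domains.

Here we remove both assumptions. Let $D$ be an arbitrary Dedekind domain with quotient field $K$. To an integrally closed domain $R$ between $D[X]$ and $K[X]$ and a maximal ideal $P$ of $D$ we attach a metrizable profinite space $T_P$, and to each $\tau\in T_P$ two subgroups $\Gamma_\tau\subseteq\Gamma^*_\tau$ of $\Q$ containing $\Z$. We prove in Theorem \ref{global} that
$$\Pic(R)\cong\Big(\bigoplus_P C(T_P,\Gamma)\Big)\Big/K^*,\qquad \Cl(R)\cong\Big(\bigoplus_P C(T_P,\Gamma^*)\Big)\Big/K^*,$$
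where $\Cl(R)$ is the $t$-class group. In Theorem \ref{main} we prove the converse: subject to a necessary semicontinuity condition, all spaces $T_P$ and all groups $\Gamma_\tau$ occur, and they do so for Pr\"ufer domains. For $D=\Z$, the class groups of \cite{PerDed,PerStacked,ChangPer} correspond to finite spaces and cyclic groups. The full list also contains $\Q$, $\Q/\Z$ and every subgroup of these, but not every countable abelian group.

The results are new for Dedekind domains too. Theorem \ref{DedReal} gives a necessary and sufficient condition, over any $D$, for prescribed data to come from a Dedekind domain. One consequence is that the description of the class groups in \cite{PerDed} holds over a ring of integers if and only if its class number is one. Theorem \ref{numberrings} gives the correct list for every ring of integers.

Several tools come from earlier work. Finite unions of conjugate balls are used for the same purpose in \cite{ChangPer}, and our representation of $R$ is a geometric counterpart of the one in \cite{LopTar}. The Pr\"ufer criterion in Theorem \ref{Prufer} is close to those of \cite{PerPrufer}. Describing invertible ideals by value functions, one prime at a time, is classical for $\Int(D)$ (see \cite{GHLS} and \cite[Chapter VIII]{CaCh}). The weighted spaces defined below are the metrizable case of the multisets of Cignoli, Dubuc and Mundici \cite{CDM}.

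The plan of the paper is the following. After fixing the notation, in Section \ref{sec:class} we classify the integrally closed domains between $D[X]$ and $K[X]$ and compute their class groups, first locally and then globally, and we single out the Pr\"ufer and the Dedekind domains. In Section \ref{sec:construction} we construct domains with prescribed class group. In Section \ref{sec:nonnormal} we drop the assumption that $R$ is integrally closed. For $D$ with finite residue fields we determine the possible Picard groups modulo torsion, and we show that new torsion subgroups appear. We do not classify the latter.

\subsection{Notation}

Throughout, $D$ is a Dedekind domain which is not a field, $K$ is its quotient field and $P$ is a maximal ideal of $D$. As in \cite{Chang}, a ring $R$ with $D[X]\subseteq R\subseteq K[X]$ is called a \emph{polynomial overring} of $D$. We set $R_P=(D\setminus P)^{-1}R$.

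For a nonzero fractional ideal $I$ of $R$, let $I^{-1}=(R:I)$ and $I_v=(I^{-1})^{-1}$. The \emph{$t$-invertible $t$-ideals} are the ideals $I_v$, where $I$ is finitely generated and $(IJ)_v=R$ for some finitely generated $J$; in this case $I_v=J^{-1}$. They form a group under $I_v\cdot I'_v=(II')_v$. Its quotient by the principal ideals is the \emph{class group} $\Cl(R)$ (see \cite{BouZaf}). It contains $\Pic(R)$, equals $\Pic(R)$ if $R$ is Pr\"ufer, and is the divisor class group if $R$ is Krull.

A fractional ideal $I$ is \emph{unitary} if $dR\subseteq I\subseteq d^{-1}R$ for some nonzero $d\in D$. The finitely generated unitary ideals are those generated by a finite subset of $K[X]$ containing a nonzero constant; we call such a subset \emph{unitary} too. We denote by $\cI(R)\subseteq\cT(R)$ the groups of unitary invertible ideals and of unitary $t$-invertible $t$-ideals. Each element of $\cT(R)$ is $I_v$ with $I$ finitely generated and unitary, and $J$ above may also be taken unitary: it suffices to add a suitable constant to the generators.

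For a fixed $P$ we use the following symbols, with a subscript $P$ when necessary:
\begin{itemize}
\item[-] $V=D_P$, with uniformizer $\pi$, residue field $k$ and completion $\hV\subset\hK$.
\item[-] $L$, an algebraic closure of $\hK$, with valuation $v$ normalized by $v(\pi)=1$, valuation ring $O$ and residue field $\overline k$.
\item[-] $G$, the group of automorphisms of $L$ over $\hK$.
\item[-] $\Omega$, a maximal immediate extension of $L$. It is spherically complete \cite{KapMax}.
\item[-] $\Int(B)=\{f\in K[X]\mid f(B)\subseteq O\}$, for $B\subseteq O$.
\end{itemize}

A \emph{ball} is a set $C=B(a,\delta)=\{x\in O\mid v(x-a)\geq\delta\}$ with $a\in O$ and $\delta\in\Q_{\geq0}$. We call $\delta$ its \emph{depth}. Since $\overline k$ is infinite, a ball contained in a finite union of balls lies in one of them, and for $f=c\prod_j(X-r_j)\in L[X]$ we have
\begin{equation}\label{gauss}
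w_C(f):=\min_{x\in C}v(f(x))=v(c)+\sum_j\min\{\delta,v(a-r_j)\}.
\end{equation}
Thus $w_C$ is a valuation. If $f$ has no root in $C$, then $v(f(x))$ is constant on $C$.

A \emph{$G$-ball} is the union $U$ of the finitely many conjugates of a ball $C$. For $f\in\hK[X]$ we set $w_U(f)=w_C(f)=\min_{x\in U}v(f(x))$. A \emph{basic set} is a finite, possibly empty, union of $G$-balls. It is the disjoint union of the maximal $G$-balls it contains, which we call its \emph{components}. For a finite set $F\subset K[X]$ we put
$$w_U(F)=\min_{f\in F}w_U(f),\qquad v(F(x))=\min_{f\in F}v(f(x)),\qquad B(F)=\{x\in O\mid v(F(x))\geq0\}.$$
Both $w_U(F)$ and $v(F(x))$ are additive with respect to the product $FF'=\{ff'\mid f\in F,f'\in F'\}$.

We use Robinson's theorem that the theory of algebraically closed, nontrivially valued fields eliminates quantifiers (\cite{Rob}, \cite[\S4.4]{PreDel}). Applied to $L$ and to an algebraic closure of $K(X)$, it gives the following statement.

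\begin{Thm}\label{transfer}
Let $w$ be a valuation of $K(X)$, of any rank, whose valuation ring meets $K$ in $V$. Given finitely many $f\in K[X]$, there exists $x\in L$ such that, for each of them, $v(f(x))$ is positive, zero or negative according as $w(f)$ is.
\end{Thm}

\begin{Def}
A \emph{weighted space} $(T,\Gamma)$ is a compact, metrizable, totally disconnected space $T$, possibly empty, with groups $\Z\subseteq\Gamma_\tau\subseteq\Q$ for $\tau\in T$, such that $\{\tau\mid\gamma\in\Gamma_\tau\}$ is open for each $\gamma\in\Q$. We denote by $C(T,\Gamma)$ the countable group of locally constant functions $h\colon T\to\Q$ with $h(\tau)\in\Gamma_\tau$ for all $\tau$. Given a family $\uT$ of weighted spaces $(T_P,\Gamma)$, one for each $P$, we set
$$H_D(\uT,\Gamma)=\Big(\bigoplus_P C(T_P,\Gamma)\Big)\Big/K^*,$$
where $c\in K^*$ is sent to the family of constant functions $v_P(c)$.
\end{Def}

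Sending $P$ to the constant function $1$ on $T_P$, we get an exact sequence
\begin{equation}\label{exact}
\Cl(D)\longrightarrow H_D(\uT,\Gamma)\longrightarrow\bigoplus_P C(T_P,\Gamma)/\Z\longrightarrow0,
\end{equation}
in which $\Z$ stands for the constant functions with integer value.

\section{Integrally closed polynomial overrings}\label{sec:class}

We fix $P$ and begin with three lemmas on basic sets. The first uses a device from Kaplansky's proof of the ultrametric Weierstrass theorem \cite{KapWei}.

\begin{Lem}\label{interp}
Let $U_1,\dots,U_s$ be the components of a basic set $B$, let $f_1,\dots,f_s\in K[X]$ and $N\in\N$. There exists $f\in K[X]$ with $w_{U_i}(f-f_i)\geq N$ for all $i$.
\end{Lem}
\begin{proof}
Say that $\eta\in L[X]$ \emph{detects} $A\subseteq B$ if $v(\eta(x)-1)>0$ on $A$ and $v(\eta(x))>0$ on $B\setminus A$. Let $C_j=B(a_j,\delta_j)$, $1\leq j\leq r$, be the maximal balls of $B$. We first detect $C_1$. For $j\geq2$ we have $d_j:=v(a_1-a_j)<\min\{\delta_1,\delta_j\}$, and we may assume $d_2\geq\dots\geq d_r$. Let $l_j=(X-a_j)/(a_1-a_j)$. Then $v(l_j(x)-1)>0$ on $C_1$, $w_{C_j}(l_j)>0$, and $w_{C_j}(l_i)\geq0$ for $i>j$. Choose $m_2,m_3,\dots$ in turn so large that $w_{C_j}(l_2^{m_2}\cdots l_j^{m_j})>0$. Then $\prod_jl_j^{m_j}$ detects $C_1$.

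In the same way each $C_j$ is detected, and a sum of such polynomials detects $U_i$. Its conjugates also detect $U_i$, because $U_i$ and $B$ are stable under $G$. Taking a norm, we find $\eta\in\hK[X]$ which detects $U_i$. By \eqref{gauss}, the valuations in the definition are bounded below by a positive constant. Replacing $\eta$ by $3\eta^2-2\eta^3$ doubles this constant. We iterate, and then approximate the coefficients by elements of $K$. This yields $\varepsilon_i\in K[X]$ for which $w_{U_i}(\varepsilon_i-1)$ and $w_{U_j}(\varepsilon_i)$, $j\neq i$, are as large as we wish. Now take $f=\sum_i\varepsilon_if_i$.
\end{proof}

For a $G$-ball $U$, let $\Gamma(U)$ be the set of $\gamma\in\Q$ for which some $f\in K[X]$ satisfies $v(f(x))=\gamma$ for all $x\in U$. It is a submonoid of $\Q$ containing $\Z$, and every such monoid is a group. The next lemma is a form of the theory of minimal pairs \cite{APZ}.

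\begin{Lem}\label{values}
For $a\in U$ we have $\Gamma(U)\subseteq v(\hK(a)^*)$. Equality holds if $a$ has least degree over $\hK$ among the elements of $U$. For a fixed $a$, equality also holds whenever $U\ni a$ has sufficiently large depth.
\end{Lem}
\begin{proof}
The inclusion is clear. Write a uniformizer of $\hK(a)$ as $f(a)$, with $f\in\hK[X]$ of degree less than $[\hK(a):\hK]$. In both cases $f$ has no root in $U$, so $v(f(x))=v(f(a))$ on $U$. A sufficiently close polynomial of $K[X]$ has the same property.
\end{proof}

\begin{Lem}\label{closure}
The basic sets are exactly the sets $B(F)$ with $F\subset K[X]$ finite. The integral closure of $V[X][F]$ in $K(X)$ is $\Int(B(F))$.
\end{Lem}
\begin{proof}
Let $f=c\prod_i(X-r_i)$ be nonconstant, and put $\varphi_j(\delta)=v(c)+\sum_i\min\{\delta,v(r_j-r_i)\}$. This is an increasing bijection of $\Q$. For $x\in L$ we have $v(f(x))\geq\varphi_j(v(x-r_j))$, with equality when $r_j$ is a root nearest to $x$. Hence, for $\gamma\in\Q$,
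\begin{equation}\label{level}
\{x\in L\mid v(f(x))\geq\gamma\}=\bigcup_j\{x\in L\mid v(x-r_j)\geq\varphi_j^{-1}(\gamma)\}.
\end{equation}
So $B(F)$ is a finite union of balls. It is stable under $G$, hence basic.

Conversely, let $U$ be a component of a basic set $B$, and let $q$ be the minimal polynomial over $\hK$ of an element of $U$. By \eqref{level}, $U=\{x\mid v(q(x))\geq w_U(q)\}$. Choose $m\geq1$ with $c=mw_U(q)\in\Z$, and $g_U\in K[X]$ congruent to $q^m/\pi^c$ modulo $\hV[X]$. Then $U=B(\{g_U\})$. By Lemma \ref{interp} there is $\varepsilon_U\in K[X]$ such that $\varepsilon_U-1$ has valuation $\geq1$ on $U$, while $\varepsilon_U$ and $\varepsilon_Ug_U$ have valuation $\geq1$ on $B\setminus U$. Let $F$ consist of all $\varepsilon_U$, all $\varepsilon_Ug_U$, and $(1-\sum_U\varepsilon_U)/\pi$. Then $B\subseteq B(F)$. If $x\in B(F)$, some $\varepsilon_U(x)$ is a unit, so $g_U(x)\in O$ and $x\in U$. Thus $B=B(F)$.

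Finally, let $F$ be any finite set. The ring $\Int(B(F))$ is integrally closed and contains $V[X][F]$. If $g\in K[X]$ is not integral over $V[X][F]$, some valuation overring $W$ of $V[X][F]$ omits $g$. Then $K\not\subseteq W$, so $W\cap K=V$. Theorem \ref{transfer} gives $x\in B(F)$ with $g(x)\notin O$.
\end{proof}

\subsection{Local case}

\begin{Def}
A \emph{chain} is a sequence $\cB=(B_0\supseteq B_1\supseteq\cdots)$ of basic sets such that every component of $B_n$ meets $B_{n+1}$. We set $\Int(\cB)=\bigcup_n\Int(B_n)$.
\end{Def}

\begin{Prop}\label{localrep}
The integrally closed domains between $V[X]$ and $K[X]$ are exactly the rings $\Int(\cB)$, where $\cB$ is a chain. Moreover, $\Int(\cB)\subseteq\Int(\cB')$ if and only if each $B_n$ contains some $B'_m$.
\end{Prop}
\begin{proof}
Clearly $\Int(\cB)$ is integrally closed. Let $R$ be integrally closed. The $V$-module $\{f\in R\mid\deg f\leq n,\ \pi^nf\in V[X]\}$ is finitely generated. So there are finite sets $F_0\subseteq F_1\subseteq\cdots$ with $R=\bigcup_nV[X][F_n]$, and Lemma \ref{closure} gives $R=\bigcup_n\Int(B(F_n))$. Let $B_n$ be the union of those components of $B(F_n)$ which meet every $B(F_m)$. Then $\cB=(B_n)$ is a chain, and $B(F_m)\subseteq B_n\subseteq B(F_n)$ for large $m$. Hence $R=\Int(\cB)$.

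For the last claim, write $B_n=B(F)$. If $\Int(\cB)\subseteq\Int(\cB')$, then $F\subseteq\Int(B'_m)$ for some $m$, that is, $B'_m\subseteq B_n$. The converse is clear.
\end{proof}

Let $T$ be the inverse limit of the finite sets of components of the $B_n$. A point $\tau\in T$ is a decreasing sequence of components $U_n(\tau)$ of $B_n$. Every component $U$ of $B_n$ occurs in such a sequence, and the sets $[U]=\{\tau\mid U_n(\tau)=U\}$ form a basis of clopen sets.

We call $\tau$ \emph{stationary} if $U_n(\tau)$ equals a fixed $U$ for all large $n$. Such a point is isolated. We define
$$\Gamma_\tau=\bigcup_n\Gamma(U_n(\tau)),\qquad
\Gamma_\tau^*=\begin{cases}w_U(K[X]\setminus\{0\})&\text{if $\tau$ is stationary at $U$,}\\ \Gamma_\tau&\text{otherwise.}\end{cases}$$
In the stationary case $\Gamma_\tau^*$ is a group containing $\Gamma_\tau$. It is cyclic: if $B(a,\delta)$ is a maximal ball of $U$, Taylor expansion at $a$ shows that it lies in $v(\hK(a)^*)+\Z\delta$. Both $(T,\Gamma)$ and $(T,\Gamma^*)$ are weighted spaces. By the last claim of Proposition \ref{localrep}, up to isomorphism they depend only on the ring $\Int(\cB)$.

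\begin{Lem}\label{criteria}
Let $R=\Int(\cB)$, and let $I,J$ be the fractional ideals generated by unitary sets $F,F'$.
\begin{itemize}
\item[i)] $(IJ)_v=R$ if and only if $w_U(F)+w_U(F')=0$ for all large $n$ and all components $U$ of $B_n$.
\item[ii)] $IJ=R$ if and only if there is $n$ such that $v(F(x))+v(F'(x))=0$ for all $x\in B_n$.
\end{itemize}
\end{Lem}
\begin{proof}
i) Suppose that the condition holds. Then $IJ\subseteq R$. If $\phi IJ\subseteq R$, then $\phi\in K[X]$, and $w_U(\phi)=w_U(\phi)+w_U(FF')\geq0$ for all components $U$ of $B_n$, with $n$ large. So $\phi\in R$, and $(IJ)^{-1}=R$.

Conversely, let $(IJ)_v=R$. By induction, $((IJ)^s)^{-1}=R$ for all $s\geq1$. Let $n$ be so large that $FF'\subseteq\Int(B_n)$, and suppose that $w_U(FF')>0$ for a component $U$ of $B_n$. Choose $s$ with $s\,w_U(FF')\geq1$. By Lemma \ref{interp}, choose $\varepsilon\in K[X]$ congruent modulo $\pi O$ to $1$ on $U$ and to $0$ on $B_n\setminus U$. Then $(\varepsilon/\pi)(FF')^s\subseteq\Int(B_n)$, so $\varepsilon/\pi\in R$. This is impossible, because every $B_m$ meets $U$.

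ii) If $IJ=R$, then for some $n$ the set $FF'$ lies in $\Int(B_n)$ and generates its unit ideal. This gives the condition. Conversely, if the condition holds then $IJ\subseteq R$. Suppose that $IJ$ lies in a maximal ideal $M$, and let $W$ be a valuation overring of $R$ centered on $M$. Since $IJ$ contains a power of $\pi$, we have $W\cap K=V$. Write $B_n=B(F_0)$, so that $F_0\cup\{X\}\subseteq R\subseteq W$. Theorem \ref{transfer} gives $x\in B_n$ with $v((FF')(x))>0$, a contradiction.
\end{proof}

The following is the key step. The valuations $w_U$ can only increase along a chain, so a $t$-invertible ideal and its inverse force each other's values to be constant.

\begin{Thm}\label{local}
Let $R=\Int(\cB)$. For $I_v\in\cT(R)$, with $I$ generated by a unitary set $F$, put $h_I(\tau)=\lim_nw_{U_n(\tau)}(F)$. Then $I_v\mapsto h_I$ is an isomorphism
$$\cT(R)\cong C(T,\Gamma^*),\qquad\text{which restricts to}\qquad\cI(R)\cong C(T,\Gamma).$$
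It sends $cR$, for $c\in K^*$, to the constant $v(c)$. Moreover:
\begin{itemize}
\item[i)] for each $h\in C(T,\Gamma)$ there are $n$ and $f\in K[X]$ with $v(f(x))=h(\tau)$ for all $\tau\in T$ and $x\in U_n(\tau)$;
\item[ii)] the ideal generated by a unitary set $F$ is invertible if and only if, for some $n$, the function $v(F(x))$ is constant on each component of $B_n$.
\end{itemize}
\end{Thm}
\begin{proof}
Let $(IJ)_v=R$, with $J$ generated by a unitary set $F'$, and suppose that the condition of Lemma \ref{criteria} i) holds from the index $n$ on. Let $U'\subseteq U$ be components of $B_m$ and $B_n$, with $m\geq n$. Then $w_{U'}(F)\geq w_U(F)$ and $w_{U'}(F')\geq w_U(F')$. Both sums are zero, so both inequalities are equalities. Hence $h_I$ is constant on $[U]$, with value $w_U(F)$.

Since $h_I=-h_J$, the function $h_I$ depends only on $I_v$. The map is clearly a homomorphism. It is injective, because $I_v=J^{-1}$ consists of the $\phi\in K[X]$ such that, for some $m\geq n$, we have $w_{U_m(\tau)}(\phi)\geq h_I(\tau)$ for all $\tau$.

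We check that $\gamma=h_I(\tau)$ lies in $\Gamma_\tau^*$. This is clear if $\tau$ is stationary. Otherwise, write $U_m=U_m(\tau)$. Some $f\in F$ satisfies $w_{U_m}(f)=\gamma$ for infinitely many $m$, and hence, by monotonicity, for all $m\geq n$. Choose $m\geq n$ with $U_{m+1}\neq U_m$. If $f$ had a root in $U_{m+1}$, then \eqref{gauss}, with that root as center, would give $w_{U_{m+1}}(f)>w_{U_m}(f)$. So $f$ has no root there, and $v(f(x))=\gamma$ on $U_{m+1}$. Thus $\gamma\in\Gamma_\tau$.

Now let $h\in C(T,\Gamma^*)$. By the definitions and by compactness, there is $n$ with the following property. For each component $U$ of $B_n$, the function $h$ has a constant value $\gamma_U$ on $[U]$, and there is $f_U\in K[X]$ such that $w_{U'}(f_U)=\gamma_U$ for every component $U'\subseteq U$ of every $B_m$, $m\geq n$. If $h\in C(T,\Gamma)$, we may also require that $v(f_U(x))=\gamma_U$ on all of $U$. Take an integer $N>\max_U\gamma_U$, and $f$ with $w_U(f-f_U)\geq N$ for all $U$, by Lemma \ref{interp}. Then $f$ has the same properties as $f_U$ on each $U$. In particular, i) holds.

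Let $F=\{f,\pi^N\}$, and construct $F'$ from $-h$ in the same way. By Lemma \ref{criteria}, the ideal $I$ generated by $F$ gives an element of $\cT(R)$ with $h_I=h$, and $I$ is invertible if $h\in C(T,\Gamma)$.

Suppose next that $IJ=R$, and take $n$ as in Lemma \ref{criteria} ii). On a component $U$ of $B_n$ we have $v(F(x))\geq w_U(F)$ and $v(F'(x))\geq w_U(F')$, while $w_U(FF')=0$. So $v(F(x))$ is constant on $U$.

Finally, let $F$ be any unitary set such that $v(F(x))$ is constant on each component $U$ of some $B_n$. Evaluating at an element of $U$ of least degree, we see from Lemma \ref{values} that the constant lies in $\Gamma(U)$. These constants therefore define some $h\in C(T,\Gamma)$. With $F'$ constructed from $-h$ as above, Lemma \ref{criteria} ii) shows that $F$ generates an invertible ideal. This proves ii), and also that $\cI(R)$ is mapped into $C(T,\Gamma)$.
\end{proof}

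\subsection{Global case}

The next lemma follows \cite[Theorem 1]{GHLS} and \cite{PerDed}. It does not require $R$ to be integrally closed.

\begin{Lem}\label{glue}
For every polynomial overring $R$ of $D$,
$$\Pic(R)\cong\cI(R)/K^*,\quad\Cl(R)\cong\cT(R)/K^*,\quad\cI(R)\cong\bigoplus_P\cI(R_P),\quad\cT(R)\cong\bigoplus_P\cT(R_P).$$
\end{Lem}
\begin{proof}
If $I\neq0$ is finitely generated and $IK[X]=\phi K[X]$, then $\phi^{-1}I$ is unitary. A principal ideal $\phi R$ is unitary if and only if $\phi\in K^*$. This gives the first two isomorphisms.

Let $I,I',J$ be finitely generated and unitary. Then $IR_P=R_P$ for almost all $P$, and $I^{-1}R_P=(IR_P)^{-1}$. Hence each of the conditions $I^{-1}=I'^{-1}$, $(IJ)^{-1}=R$ and $IJ=R$ holds if and only if it holds over every $R_P$. So $I_v\mapsto((IR_P)_v)_P$ is well defined and injective.

For surjectivity, it is now enough to extend a finitely generated unitary ideal of $R_P$ to one of $R$ which is trivial at the other primes. Write it as $\pi^{-s}(\pi^m,f_1,\dots,f_r)R_P$, with $m\geq0$ and $f_i\in R$. Then $P^{-s}(P^mR+\sum_if_iR)$ is such an extension.
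\end{proof}

\begin{Thm}\label{global}
The integrally closed polynomial overrings of $D$ are exactly the rings $R=\bigcap_P\Int(\cB_P)$, where $\cB_P$ is an arbitrary chain at $P$. For such a ring, $R_P=\Int(\cB_P)$. If $T_P,\Gamma,\Gamma^*$ are attached to these chains, then
$$\Pic(R)\cong H_D(\uT,\Gamma),\qquad\Cl(R)\cong H_D(\uT,\Gamma^*),\qquad\Cl(R)/\Pic(R)\cong\bigoplus_{\tau\text{ stationary}}\Gamma_\tau^*/\Gamma_\tau.$$
\end{Thm}
\begin{proof}
If $R$ is integrally closed, apply Proposition \ref{localrep} to each term of $R=\bigcap_PR_P$. Conversely, $R=\bigcap_P\Int(\cB_P)$ is integrally closed and $R_P\subseteq\Int(\cB_P)$. Given $f\in\Int(\cB_P)$, there is $d\in D\setminus P$ with $df\in D_Q[X]$ for all $Q\neq P$. Then $df\in R$, so $f\in R_P$.

The first two isomorphisms follow from Lemma \ref{glue} and Theorem \ref{local}. For $h\in C(T_P,\Gamma^*)$, the set of $\tau$ with $h(\tau)\notin\Gamma_\tau$ is closed and consists of isolated points, so it is finite. This gives the third.
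\end{proof}

For example, $\Int(\Z)$ has $T_p=\Z_p$ and all weights equal to $\Z$, so its Picard group is free of countable rank, as in \cite{GHLS}. The ring $\Z[X,X^2/2]$, considered in \cite{ChangPer}, has one stationary point at each prime. Its only nontrivial weight is $\Gamma_\tau^*=\frac12\Z$ at the prime $2$, so $\Pic=0$ and $\Cl\cong\Z/2\Z$.

\subsection{Pr\"ufer and Dedekind domains}

Let $R=\bigcap_P\Int(\cB_P)$. For $\tau\in T_P$, choose a decreasing sequence of maximal balls $B(a_n,\delta_n)$ of the $U_n(\tau)$. Since $\Omega_P$ is spherically complete, there is $\alpha_\tau\in\Omega_P$ with $v(\alpha_\tau-a_n)\geq\delta_n$ for all $n$. We fix any such element.

\begin{Thm}\label{Prufer}
The ring $R$ is Pr\"ufer if and only if, for every $P$, the intersection of the chain $\cB_P$ contains no ball. In this case
$$R=\{f\in K[X]\mid v_P(f(\alpha_\tau))\geq0\text{ for all }P\text{ and all }\tau\in T_P\}$$
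and $\Gamma_\tau^*=\Gamma_\tau=v_P(K(\alpha_\tau)^*)$.
\end{Thm}
\begin{proof}
We may localize at $P$. Then $R$ is Pr\"ufer if and only if every unitary set generates an invertible ideal.

Suppose that $C=B(a,\delta)$ lies in every $B_n$. Let $q_0$ be the minimal polynomial of $a$ over $\hK$. Take an integer $N>w_C(q_0)$, and $q\in K[X]$ congruent to $q_0$ modulo $\pi^N\hV[X]$. For $F=\{q,\pi^N\}$ we have $v(F(a))=N>w_C(F)$. So $v(F(x))$ is not constant on $C$, and $R$ is not Pr\"ufer by Theorem \ref{local} ii).

Suppose now that the intersection contains no ball, and let $F$ be a unitary set. Since $F$ contains a nonzero constant, there is $\delta\in\N$ such that $v(F(x))=v(F(y))$ for all integral $x,y\in\Omega$ with $v(x-y)\geq\delta$. For large $n$, the set $B_n$ contains none of the balls $B(r,\delta)$, where $r\in O$ is a root of a nonzero element of $F$. Then each maximal ball of $B_n$ either contains no such root or has depth greater than $\delta$. In both cases $v(F(x))$ is constant on that ball, and also on the ball of $\Omega$ with the same center and depth. By Theorem \ref{local} ii), $R$ is Pr\"ufer.

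Take $F=\{f,\pi^N\}$. For large $n$ and every $\tau$, the function $\min\{v(f(x)),N\}$ is then constant on $U_n(\tau)$, with value $\min\{v(f(\alpha_\tau)),N\}$. For $N=0$ this gives the description of $R$. For large $N$ it shows that $\Gamma_\tau$ is the set of finite values $v(f(\alpha_\tau))$, which is $v(K(\alpha_\tau)^*)$. There are no stationary points, so $\Gamma^*=\Gamma$.
\end{proof}

Condition ii) below plays the role of the polynomially factorizable sets of \cite{PerDed}.

\begin{Cor}\label{Dedekind}
A Pr\"ufer polynomial overring $R$ of $D$ is Dedekind if and only if:
\begin{itemize}
\item[i)] each $\alpha_\tau$ is transcendental over $K$ and each $\Gamma_\tau$ is cyclic;
\item[ii)] for each nonzero $g\in D[X]$, only finitely many pairs $(P,\tau)$ satisfy $v_P(g(\alpha_\tau))>0$.
\end{itemize}
In this case each $T_P$ is finite. Condition i) also holds whenever $R$ is almost Dedekind.
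\end{Cor}
\begin{proof}
Let $R$ be almost Dedekind. The prime ideal $\{f\in R\mid f(\alpha_\tau)=0\}$ is strictly contained in the prime ideal $M_\tau=\{f\in R\mid v_P(f(\alpha_\tau))>0\}$, so it is zero. Hence $\alpha_\tau$ is transcendental, and $W_\tau=\{\phi\in K(X)\mid v_P(\phi(\alpha_\tau))\geq0\}$ is a nontrivial valuation overring of $R$. It is therefore a DVR, which proves i). The $M_\tau$ are distinct by Lemma \ref{interp}, so ii) holds if $R$ is Dedekind.

Conversely, by i) and ii), $R=K[X]\cap\bigcap_\tau W_\tau$ is an intersection of DVRs of finite character. So it is a Krull domain, and a Pr\"ufer Krull domain is Dedekind. Taking $g$ to be a nonzero element of $P$ shows that $T_P$ is finite.
\end{proof}

\section{Construction of a domain with prescribed class group}\label{sec:construction}

We will use the following fact. If $M=\hK(\theta)$ is a finite extension and $a\in M$, then $a+c\theta$ generates $M$ for all but finitely many $c\in K$. Indeed, $M/\hK$ has finitely many intermediate fields, and a proper one cannot contain $a+c\theta$ for two values of $c$.

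\subsection{Pr\"ufer domains}

\begin{Prop}\label{realize}
For any $P$, every weighted space $(T,\Gamma)$ is attached to a chain at $P$ whose intersection contains no ball.
\end{Prop}
\begin{proof}
If $T$ is empty, take the empty chain. Otherwise, choose finite partitions $\cP_0=\{T\},\cP_1,\dots$ of $T$ into nonempty clopen sets, each refining the previous one, whose members form a basis. For $A\in\cP_n$, let $e_A$ be the largest divisor of $n!$ such that $1/e_A\in\Gamma_\tau$ for all $\tau\in A$. Every other such divisor divides $e_A$. Hence $e_A\mid e_{A'}$ when $A'\in\cP_{n+1}$ lies in $A$. If $A_n\in\cP_n$ contains $\tau$, the openness condition gives
\begin{equation}\label{union}
\Gamma_\tau=\bigcup_n\frac1{e_{A_n}}\Z.
\end{equation}
Choose roots $\varpi_e\in O$, $e\geq1$, with $\varpi_1=\pi$ and $\varpi_{de}^d=\varpi_e$. The field $M_e=\hK(\varpi_e)$ has value group $\frac1e\Z$.

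We construct by induction depths $\delta_n\geq n$ and generators $a_A\in O$ of $M_{e_A}$, for $A\in\cP_n$. We require that the $G$-balls $U_A=G\cdot B(a_A,\delta_n)$, $A\in\cP_n$, are disjoint, that $\Gamma(U_A)=\frac1{e_A}\Z$, and that $U_{A'}\subseteq U_A$ when $A'\in\cP_{n+1}$ lies in $A\in\cP_n$.

Start with $a_T=0$ and $\delta_0=0$. Let $A'\in\cP_{n+1}$ lie in $A\in\cP_n$. Infinitely many of the elements $a_A+c\varpi_{e_{A'}}$, with $c\in K$ and $v(c)\geq\delta_n$, generate $M_{e_{A'}}$. Choose the $a_{A'}$ among them, pairwise non-conjugate over $\hK$. By Lemma \ref{values}, any sufficiently large $\delta_{n+1}$ has the required properties.

The sets $B_n=\bigcup_{A\in\cP_n}U_A$ form a chain, whose space is $\varprojlim\cP_n=T$. Its weights are the given ones, by \eqref{union}. Its intersection contains no ball, since $\delta_n\to\infty$.
\end{proof}

We can now give the complete list of class groups.

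\begin{Thm}\label{main}
Let $D$ be a Dedekind domain with quotient field $K\neq D$. For an abelian group $H$, the following are equivalent:
\begin{itemize}
\item[i)] $H\cong\Cl(R)$ for an integrally closed domain $R$ between $D[X]$ and $K[X]$;
\item[ii)] $H\cong\Pic(R)$ for an integrally closed domain $R$ between $D[X]$ and $K[X]$;
\item[iii)] $H$ is the class group of a Pr\"ufer domain between $D[X]$ and $K[X]$;
\item[iv)] $H\cong H_D(\uT,\Gamma)$ for some family of weighted spaces.
\end{itemize}
\end{Thm}
\begin{proof}
Condition iii) implies i) and ii), and each of these implies iv) by Theorem \ref{global}. Given a family as in iv), choose chains $\cB_P$ by Proposition \ref{realize}. Then $\bigcap_P\Int(\cB_P)$ is Pr\"ufer by Theorem \ref{Prufer}, and its class group is $H$ by Theorem \ref{global}.
\end{proof}

\begin{Cor}\label{overZ}
The class groups of the integrally closed domains between $\Z[X]$ and $\Q[X]$ are exactly the countable direct sums of groups $C(T,\Gamma)/\Z$. In particular:
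\begin{itemize}
\item[i)] their torsion subgroups are countable direct sums of finite cyclic groups and quasicyclic groups $\Z[1/\ell]/\Z$, and every such direct sum is a class group;
\item[ii)] the torsion-free groups of finite rank which occur are the finite direct sums of groups $(A_1\oplus\dots\oplus A_n)/\Z(1,\dots,1)$, where the $A_i$ are subgroups of $\Q$ with $\bigcap_iA_i=\Z$.
\end{itemize}
\end{Cor}
\begin{proof}
The first claim follows from Theorem \ref{main} and \eqref{exact}. For $T\neq\emptyset$, the torsion subgroup of $C(T,\Gamma)/\Z$ is $(\bigcap_\tau\Gamma_\tau)/\Z\subseteq\Q/\Z$, and one-point spaces give all the subgroups of $\Q/\Z$. This proves i). The group $C(T,\Gamma)$ has finite rank if and only if $T$ is finite, which gives ii).
\end{proof}

Taking $n=2$ and $A_2=\Z$ in ii), we see that every subgroup of $\Q$ occurs.

\subsection{Dedekind domains}

Over a general base, there are obstructions to constructing Dedekind domains. They depend only on the set of primes of $D$ which survive in the overring.

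\begin{Thm}\label{DedReal}
Let $\uT$ be a family of weighted spaces and $S=\{P\mid T_P\neq\emptyset\}$. The family is attached to a Dedekind domain between $D[X]$ and $K[X]$ if and only if:
\begin{itemize}
\item[i)] each $T_P$ is finite and each $\Gamma_\tau$ is cyclic;
\item[ii)] for each $P\in S$, either $\hK_P$ is transcendental over $K$ or $[\overline{k_P}:k_P]=\infty$;
\item[iii)] there are $\xi_P\in\overline{k_P}$, for $P\in S$, such that the reduction modulo $P$ of each nonzero $g\in D[X]$ vanishes at $\xi_P$ for only finitely many $P\in S$.
\end{itemize}
If $D$ is countable, then ii) and iii) hold for every $S$.
\end{Thm}
\begin{proof}
Suppose that $R$ is Dedekind. Corollary \ref{Dedekind} gives i). It also gives iii), if we let $\xi_P$ be the residue of $\alpha_\tau$ for some $\tau\in T_P$. If $[\overline k:k]$ is finite, the DVR $W_\tau$ has finite ramification index and residue degree over $V$. The corresponding completion of $K(X)$ is then finite over $\hK$. So $X$ is algebraic over $\hK$, and $\hK$ is transcendental over $K$. This proves ii).

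Conversely, assume i)--iii) and fix $P\in S$. Let $q\in V[X]$ be a monic lift of the minimal polynomial of $\xi_P$. For $\tau\in T_P$ write $\Gamma_\tau=\frac1e\Z$, and let $\beta_\tau\in O$ be a root of $q^e-u_\tau\pi$, where the $u_\tau$ are distinct units of $V$. Then $v(q(\beta_\tau))=1/e$, and the residue of $\beta_\tau$ is conjugate to $\xi_P$ over $k$. Since $[\hK(\beta_\tau):\hK]\leq e\deg q$, the value group of $\hK(\beta_\tau)$ is exactly $\frac1e\Z$. The $\beta_\tau$ are algebraic over $K$. They are pairwise non-conjugate over $\hK$, since conjugate elements would have the same $e$ and the same $u_\tau$.

By Zorn's lemma, there is a maximal subfield of $L$ which contains $\hK(\beta_\tau)$ and has value group $\frac1e\Z$. Its residue field is $\overline k$, because adjoining a root of a monic lift of an irreducible polynomial does not change the value group. Let $M$ be its closure in $\Omega$, with valuation ring $O_M$. We claim that some $\theta_\tau\in O_M$ is transcendental over $K$.

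This is clear if $\hK$ is transcendental over $K$. So let $[\overline k:k]=\infty$, and suppose that $M$ is algebraic over $\hK$. Let $Z_d$ be the set of elements of $O_M$ of degree at most $d$ over $\hK$. If $x\in O_M\setminus Z_d$, then $1,x,\dots,x^d$ are linearly independent over the complete field $\hK$. Hence $v(g(x))$ is bounded above as $g$ runs over the monic polynomials of $\hV[X]$ of degree at most $d$. No such $g$ vanishes near $x$, so $Z_d$ is closed. By Baire's theorem, some $Z_d$ contains a set $x_0+\pi^sO_M$. Then all elements of $O_M$ have degree at most $d^2$ over $\hK$, and all elements of $\overline k$ have degree at most $d^2$ over $k$. So $k$ is perfect, and $[\overline k:k]$ is finite by the primitive element theorem. This contradiction proves the claim.

Choose $N\geq2$ so large that the $G$-balls $G\cdot B(\beta_\tau,N)$ are disjoint, and put $\alpha_\tau=\beta_\tau+\pi^N\theta_\tau$. This element is transcendental over $K$ and has the same residue as $\beta_\tau$. It lies in $M$ and $v(q(\alpha_\tau))=1/e$, so $v(K(\alpha_\tau)^*)=\Gamma_\tau$. Choose $a_{\tau,n}\in O$ with $v(a_{\tau,n}-\alpha_\tau)\geq N+n$, and let $\cB_P$ be the chain formed by the sets $\bigcup_\tau G\cdot B(a_{\tau,n},N+n)$. For $P\notin S$, take the empty chain. By Theorem \ref{Prufer}, $\bigcap_P\Int(\cB_P)$ is Pr\"ufer and has the prescribed weighted spaces. By iii) and Corollary \ref{Dedekind}, it is Dedekind.

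Finally, let $D$ be countable. Then ii) holds because $\hK_P$ is uncountable. List the primes as $P_1,P_2,\dots$ and the nonzero elements of $D[X]$ as $g_1,g_2,\dots$. Choose $\xi_{P_m}$ outside the roots of the nonzero reductions of $g_1,\dots,g_m$. Then $g_j$ vanishes at $\xi_{P_m}$ only if $m<j$ or $g_j\in P_mD[X]$, and iii) follows.
\end{proof}

\begin{Rem}
Condition ii) can fail. For $D=\mathbb{C}[[z]]$, the only Dedekind domain between $D[X]$ and $K[X]$ is $K[X]$. By contrast, Theorem \ref{main} holds over this ring as over any other.
\end{Rem}

\begin{Thm}\label{numberrings}
Let $D$ be the ring of integers of a number field $K$. For an abelian group $H$, the following are equivalent:
\begin{itemize}
\item[i)] $H$ is the class group of a Dedekind domain between $D[X]$ and $K[X]$;
\item[ii)] $H$ is the class group of a Krull or almost Dedekind domain between $D[X]$ and $K[X]$;
\item[iii)] $H$ is countable, and there is a homomorphism $\varphi\colon\Cl(D)\to H$ whose cokernel is a direct sum of cyclic groups.
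\end{itemize}
\end{Thm}
\begin{proof}
Clearly i) implies ii). Let $R$ be as in ii). We claim that each $C(T_P,\Gamma^*)$ is free. If $R$ is Krull, this group is $\cT(R_P)$, a subgroup of the free group of divisors of $R_P$. If $R$ is almost Dedekind, the claim also follows from \cite{Spirito}, but we can argue directly. The weights are cyclic by Corollary \ref{Dedekind}. A subgroup of finite rank consists of functions which are constant on the members of one finite partition of $T_P$, so it is finitely generated. A countable torsion-free group with this property is free, by Pontryagin's criterion \cite[Theorem 19.1]{Fuchs}.

The quotient of a free group by a cyclic subgroup is a direct sum of cyclic groups. So iii) follows from Theorem \ref{global} and \eqref{exact}.

Assume iii). Choose elements $x_i\in H$ whose images generate the cyclic summands of the cokernel, and let $e_i\leq\infty$ be the orders of these images. Every ideal class of $D$ contains infinitely many primes. So we can choose distinct primes $P_i$, with $\varphi([P_i])=e_ix_i$ whenever $e_i$ is finite, and a set $\Sigma$ of other primes whose classes generate $\ker\varphi$. Define weighted spaces as follows:
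\begin{itemize}
\item[-] $T_P=\emptyset$ for $P\in\Sigma$;
\item[-] $T_{P_i}$ is one point of weight $\frac1{e_i}\Z$ if $e_i$ is finite, and two points of weight $\Z$ otherwise;
\item[-] every other $T_P$ is one point of weight $\Z$.
\end{itemize}
Then $H_D(\uT,\Gamma)$ is obtained from $\Cl(D)/\ker\varphi$ by adjoining generators $y_i$, subject only to the relations $e_iy_i=[P_i]$ for finite $e_i$. This is a presentation of $H$, with $y_i\mapsto x_i$. By Theorem \ref{DedReal}, the family comes from a Dedekind domain.
\end{proof}

For $D=\Z$ this is the list of \cite{PerDed,PerStacked,ChangPer}. It also shows that the almost Dedekind domains of \cite{Chang} exhaust the possible class groups in their class.

\begin{Cor}
Let $D$ be a ring of integers. The class groups of the Dedekind domains between $D[X]$ and $K[X]$ are all direct sums of finitely generated groups if and only if $D$ has class number one.
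\end{Cor}
\begin{proof}
Sufficiency follows from Theorem \ref{numberrings}. Suppose that a prime $\ell$ divides the class number. Consider Pr\"ufer's group
$$H=\langle c,x_1,x_2,\dots\mid\ell c=0,\ \ell^nx_n=c\ \ (n\geq1)\rangle.$$
The group $\Cl(D)$ maps onto $\langle c\rangle\cong\Z/\ell\Z$, and $H/\langle c\rangle\cong\bigoplus_n\Z/\ell^n\Z$. So $H$ occurs. It is not a direct sum of finitely generated groups, because it is an $\ell$-group in which $c\neq0$ is divisible by every power of $\ell$.
\end{proof}

\section{Polynomial overrings which are not integrally closed}\label{sec:nonnormal}

It remains to ask how much of Theorem \ref{main} holds for arbitrary polynomial overrings. When the residue fields of $D$ are finite, only the torsion can change.

\begin{Thm}\label{nonnormal}
Let $R$ be any polynomial overring of $D$ and $R'$ its integral closure. Then $\Pic(R)\to\Pic(R')$ is surjective. If the residue fields of $D$ are finite, its kernel is a torsion group.
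\end{Thm}
\begin{proof}
By Lemma \ref{glue}, it is enough to prove the same statements for $\cI(R)\to\cI(R')$ when $D=V$. Write $R'=\Int(\cB)$.

Let $h\in C(T,\Gamma)$. Choose $f$ for $h$ and $g$ for $-h$ as in Theorem \ref{local} i). By Lemma \ref{criteria} ii), $(fg,\pi)R'=R'$. After multiplying $g$ by an element of $R'$, we may assume that $fg=1-\pi r$ with $r\in R'$. The ring $R[r]$ is a finite $R$-submodule of $K[X]=R[1/\pi]$. So there is an integer $N\geq\max\{0,\max h\}$ such that $\pi^Nf$, $\pi^NgR[r]$ and $\pi^NR[r]$ all lie in $R$. Put $g_1=g\sum_{i<3N}(\pi r)^i$. Then
$$fg_1=1-(\pi r)^{3N}\in1+\pi^{2N}R,\qquad\pi^Ng_1\in R.$$
Hence $(f,\pi^N)R\cdot(g_1,\pi^N)R=R$. The invertible ideal $(f,\pi^N)R$ extends to the element of $\cI(R')$ corresponding to $h$. This proves surjectivity.

Now let $k$ be finite, of characteristic $p$, and let $I\in\cI(R)$ satisfy $IR'=R'$. Choose generators $f_i$ of $I$ and $g_i$ of $I^{-1}$ with $\sum_if_ig_i=1$. They all lie in $R'$. Let $A\subseteq R$ be a finitely generated $V[X]$-algebra which contains all $f_ig_j$ and over which the $f_i,g_j$ are integral. Then $A'=A[f_i,g_j]$ is finite over $A$, so $\mathfrak c=\pi^cA'\subseteq A$ for some $c\geq1$. The $A$-module $I_0=\sum_iAf_i$ is invertible, and $I_0A'=A'$. It follows that $\mathfrak cI_0^n=\mathfrak c\subseteq I_0^n$ for all $n\geq1$.

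The ring $A/\mathfrak c$ is finitely generated over a finite ring and has dimension at most one. The Picard group of such a ring is torsion: after passing to the reduced ring and using the conductor square of its normalization, this reduces to the finiteness of class groups in global function fields. So $I_0^n=uA+\mathfrak c$ for some $n\geq1$ and some $u\in A'$, and $u$ is a unit modulo $\mathfrak c$.

Write $A'=V[X][F]$. Then $u(x)$ is a unit of $O$ for all $x\in B(F)$. So $u$ has no root in a ball $C$ of $B(F)$, and factoring $u$ shows that $v(u(x)/u(y)-1)>0$ for $x,y\in C$. The group $\overline k^*$ is torsion, so there is $m\geq1$ such that $w_U(u^m-1)>0$ for every component $U$ of $B(F)$. By Lemma \ref{closure}, $(u^m-1)^s/\pi$ is integral over $A'$ for large $s$. Hence $u^m-1$ is nilpotent in $A'/\mathfrak c$. Since $p$ is also nilpotent there, $u^d\equiv1\pmod{\mathfrak c}$ for some $d\geq1$. Therefore $I_0^{nd}=u^dA+\mathfrak c=A$, and $I^{nd}=R$.
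\end{proof}

\begin{Cor}
Suppose that the residue fields of $D$ are finite. As $R$ runs over all the rings between $D[X]$ and $K[X]$, the groups $\Pic(R)/\mathrm{torsion}$ are exactly the groups $H_D(\uT,\Gamma)/\mathrm{torsion}$. A torsion-free group is the Picard group of such a ring if and only if it is the class group of a Pr\"ufer domain between $D[X]$ and $K[X]$.
\end{Cor}
\begin{proof}
Combine Theorems \ref{nonnormal} and \ref{main}.
\end{proof}

Our last example shows that the torsion can indeed change, so the word ``integrally closed'' cannot be deleted from Theorem \ref{main} ii).

\begin{Ex}
Let $D=\Z$ and $P=2\Z$. For $n\geq0$, let $k_n\subset\overline{\F_2}$ be the field with $4^{3^n}$ elements, and $M_n$ the unramified extension of $\Q_2$ with residue field $k_n$. We choose inductively generators $a_n\in2O$ of $M_n$ and integers $1\leq\delta_0<\delta_1<\cdots$, with $a_{n+1}\in B(a_n,\delta_n)$. We take $\delta_n$ so large that:
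\begin{itemize}
\item[-] the $G$-balls $G\cdot B(a_j,\delta_n)$, $j\leq n$, are disjoint;
\item[-] for each $\xi\in k_n$, some polynomial of $\Q[X]$ is integral with constant residue $\xi$ on $B(a_n,\delta_n)$.
\end{itemize}
The sets $B_n=\bigcup_{j\leq n}G\cdot B(a_j,\delta_n)$ form a chain $\cB$. Let $R'=\Int(\cB)$. Every component contains an unramified element, so all the weights are $\Z$ and $\Pic(R')$ is torsion-free.

Let $A'$ be the ring of eventually constant sequences $(\xi_j)$ with $\xi_j\in k_j$. Taking the residues of the values $f(a_j)$ defines a homomorphism $\rho\colon R'\to A'$, which is onto by Lemma \ref{interp}. Let $A\subset A'$ consist of the sequences with all terms in $\F_4$ and almost all terms in $\F_2$. Then $R=\rho^{-1}(A)$ lies between $\Z[X]$ and $\Q[X]$. The units--Picard sequence of this pullback \cite[I.3.10]{Weibel} is
$$R'^*\times A^*\to A'^*\to\Pic(R)\to\Pic(R')\times\Pic(A).$$
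Here $R'^*=\Z_{(2)}^*$ maps to $1$, and $\Pic(A)=0$ since $A$ is zero-dimensional. So the torsion subgroup of $\Pic(R)$ is $A'^*/A^*$.

Let $\mu_m$ be the group of $m$-th roots of unity. The $3$-part of $k_j^*$ is $\mu_{3^{j+1}}$. Hence the $3$-part $Y$ of $A'^*/A^*$ is the group of eventually constant sequences in $\prod_j\mu_{3^{j+1}}$, modulo $\bigoplus_j\mu_3$. The class $z$ of a nontrivial constant sequence in $\mu_3$ is nontrivial. It is a $3^m$-th power for every $m$, since finitely many terms may be replaced by $1$. On the other hand, the map $Y\to\prod_j\mu_{3^{j+1}}/\mu_3$ has finite kernel $\langle z\rangle$, so $Y$ has no nontrivial divisible subgroup.

In a direct sum of cyclic and quasicyclic $3$-groups, the elements of infinite height form a divisible subgroup. Thus $Y$ is not such a sum. By Corollary \ref{overZ} i), $\Pic(R)$ is neither the class group nor the Picard group of any integrally closed domain between $\Z[X]$ and $\Q[X]$.
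\end{Ex}

\end{document}
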